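\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\title{Coloring forests and degenerate graphs cooperatively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \textit{cooperative coloring} of graphs $G_1, \ldots, G_m$ on a common vertex set is a choice of one independent set from each graph such that the chosen sets cover all the vertices. Aharoni, Berger, Chudnovsky, Havet, and Jiang (2020) raised the problem of how many forests of maximum degree $d$ guarantee a cooperative coloring. Their work and that of Bradshaw (2023) placed the answer between $(1-o(1))\log d/\log\log d$ and $O(\log d)$. We solve this problem by showing that the answer is $\log d/(\log\log d - 2\log\log\log d - 1 + o(1))$. For $k$-degenerate graphs we find the answer up to an absolute constant factor for all $k \le d$, improving a bound of Bradshaw and Masa\v{r}\'ik. The lower bounds are built with the method of Haxell and Wdowinski for constructing graphs with no independent transversal. For the upper bounds we assemble weighted obstructions in a similar block-by-block manner, until they contradict the local lemma. The same argument shows that simple graphs of Euler genus $g$ have single-conflict chromatic number $O(g^{1/4})$, which removes the logarithmic factor from a theorem of Dvo\v{r}\'ak, Esperet, Kang, and Ozeki (2021) and is best possible.
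\end{abstract}

\section{Introduction}

Let $G_1, \ldots, G_m$ be finite graphs on the same vertex set $X$. A \textit{cooperative coloring} of this family consists of sets $I_1, \ldots, I_m$ with union $X$, where $I_c$ is independent in $G_c$ for every $c \in [m]$. When the graphs are all equal, this amounts to a proper $m$-coloring. The notion is due to Aharoni, Holzman, Howard, and Spr\"ussel \cite{AhHoHoSp}, and it has since been studied for a number of graph classes \cite{ABCHJ, BaGaLiZh, Br, BrMa}.

Cooperative colorings are a special case of independent transversals. If the vertices of a graph $G$ are partitioned into \textit{blocks}, then an \textit{independent transversal} (IT) is an independent set meeting every block exactly once. Take $G$ to be the disjoint union of $G_1, \ldots, G_m$, and for each $x \in X$ let the $m$ copies of $x$ form a block. Then the family has a cooperative coloring if and only if $G$ has an IT. This partitioned graph has \textit{local degree} at most one, meaning that no vertex has two neighbors in the same block. Hence, if each $G_c$ has maximum degree at most $d$, then a cooperative coloring exists when $m \ge 2d$ by a theorem of Haxell \cite{Ha}, and when $m \ge d + o(d)$ by a theorem of Loh and Sudakov \cite{LoSu}. Copies of $K_{d+1}$ show that the latter bound is asymptotically sharp.

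Far fewer graphs are needed when they are sparse. A graph is \textit{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Thus the $1$-degenerate graphs are the forests. Let $m_k(d)$ be the least $m$ such that every family of $m$ graphs, each $k$-degenerate and of maximum degree at most $d$, has a cooperative coloring. Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ} raised the problem of determining $m_1(d)$. They proved the upper bound below, along with a lower bound of $\log_2\log_2 d$ that was later improved by Bradshaw \cite{Br}. Logarithms are natural unless a base is shown.

\begin{thm}[\cite{ABCHJ, Br}] \label{known}
As $d \to \infty$, we have $(1-o(1))\frac{\log d}{\log\log d} \le m_1(d) \le (1+o(1))\log_{4/3} d$.
\end{thm}

Bradshaw also showed that his lower bound is asymptotically correct for star forests, but for general forests the order of magnitude remained open. For larger $k$, Bradshaw and Masa\v{r}\'ik \cite{BrMa} proved that $m_k(d) = O(k\log(2kd))$. As far as we know, these are the best previous bounds. Our main result improves both sides of Theorem \ref{known} until they meet.

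\begin{thm} \label{forests}
As $d \to \infty$, we have
\begin{align*}
	m_1(d) = \frac{\log d}{\log\log d - 2\log\log\log d - 1 + o(1)}.
\end{align*}
For every fixed $k \ge 2$, the same formula holds for $m_k(d)$ with $O(1)$ in place of $-1+o(1)$.
\end{thm}

In particular, $(1+o(1))\log d/\log\log d$ is the threshold for forests, for planar graphs, and for every other class of bounded degeneracy that contains the star forests. When $k$ is allowed to grow with $d$, we obtain the order of magnitude throughout the whole range.

\begin{thm} \label{degenerate}
For all $d \ge k \ge 1$, we have
\begin{align*}
	m_k(d) = \Theta\left(k + \frac{\log d}{\log\left(2 + \frac{\log d}{k}\right)}\right),
\end{align*}
where the implied constants are absolute.
\end{thm}

So the product $k\log(2kd)$ in the bound of Bradshaw and Masa\v{r}\'ik can be replaced by the sum $k + \log d$, and $O(k)$ graphs suffice even when the degrees are exponential in $k$.

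Our lower bounds use the following lemma of Haxell and Wdowinski \cite{HaWd}, who iterated it to build many extremal graphs with no IT. We recall its short proof.

\begin{lem}[\cite{HaWd}] \label{join-lemma}
Let $G$ and $H$ be disjoint vertex-partitioned graphs, neither of which has an IT, and let $U$ be a block of $H$. Move each vertex of $U$ to an arbitrary block of $G$, and discard $U$. Then $G \cup H$ has no IT with respect to the resulting partition.
\end{lem}

\begin{proof}
Suppose that $I$ is such an IT. If $I$ avoids $U$, then $I \cap V(G)$ is an IT of $G$. If $I$ contains some $u \in U$, then $u$ and the vertices of $I$ in the other blocks of $H$ form an IT of $H$.
\end{proof}

We call this operation \textit{dissolving} $U$ into $G$. It enlarges the blocks of $G$ without creating any edges, so it increases neither the maximum degree nor the degeneracy. We will use it to prove the following.

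\begin{thm} \label{construction}
Let $k \ge 1$ and $t \ge 2$ be integers, and let $m = kt$. There is a family of $m$ graphs with no cooperative coloring, each of them $k$-degenerate and of maximum degree at most
\begin{align*}
	4m \max_{2 \le a \le t} \binom{ak}{k}^{t-a+1}.
\end{align*}
When $k = 1$, the graphs are star forests.
\end{thm}

For forests, the degree in Theorem \ref{construction} is roughly $\max_a a^{m-a}$. The parameter $a$ is the number of choices left in a block once the earlier blocks have made theirs. The construction drives this number down to zero, and its most expensive stage occurs near $a = m/\log m$. The next theorem shows that below the threshold one can choose an IT greedily while always retaining that many choices.

\begin{thm} \label{existence}
Let $k, d, a, b, h$ be positive integers, let $m = a+b+h$, and suppose that
\begin{align*}
	b \ge \frac{11km}{a}, \qquad 2^b \ge 16k^2m^2, \qquad 16km^2\binom{m}{h}d \le \left(\frac{a}{k}\right)^h.
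\end{align*}
Let $G$ be a $k$-degenerate graph with maximum degree at most $d$, partitioned into blocks of size $m$ with local degree at most one. Then $G$ has an IT.
\end{thm}

The proof of Theorem \ref{existence} resembles the construction. If every greedy attempt fails, then we combine the failures, one block at a time, into a single obstruction that is too light to exist. The role of Lemma \ref{join-lemma} is played there by a weighted analogue (Claim \ref{claim-join}), which comes from known properties of Shearer's polynomial \cite{HaSrVo, Sh}.

We prove Theorem \ref{construction} in Section \ref{section-construction}. In Section \ref{section-degenerate} we deduce Theorem \ref{existence} from a general criterion for greedy selection (Theorem \ref{greedy}), and we combine the two bounds to get Theorems \ref{forests} and \ref{degenerate}. In Section \ref{section-further} we apply the same criterion to single-conflict colorings, closing a gap left by Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DvEsKaOz}. Section \ref{section-proof} contains the proof of Theorem \ref{greedy}.

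\section{Families with no cooperative coloring} \label{section-construction}

Throughout this section we fix $k \ge 1$, $t \ge 2$, and $m = kt$. We begin with a small graph whose blocks are far too small, and we supply what they lack by repeated use of Lemma \ref{join-lemma}.

\subsection{Supplying missing colors}

A \textit{system} is a $k$-degenerate vertex-partitioned graph with no IT, in which every vertex has a color from $[m]$, such that
\begin{itemize}
	\item[(a)] adjacent vertices have the same color, and
	\item[(b)] the vertices of each block have distinct colors.
\end{itemize}
A block \textit{misses} the colors that do not occur in it. Suppose that no block misses a color. Then for each $c \in [m]$, the vertices of color $c$ induce a graph $G_c$ whose vertex set can be identified with the set of blocks, and $G_1, \ldots, G_m$ have no cooperative coloring. Our aim is therefore to construct such a system.

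We say that a system has \textit{depth} $j$ if there is a chain $\emptyset = C_0 \subset C_1 \subset \cdots \subset C_j \subseteq [m]$ with $|C_i| = ik$, such that the set of colors missed by each block is one of the $C_i$. The \textit{profile} of the system is $(n_1, \ldots, n_j)$, where $n_i$ counts the blocks that miss exactly $C_i$. For $0 \le j \le t-1$, put
\begin{align*}
	\beta_j = \binom{(t-j)k}{k},
\end{align*}
and note that $\beta_0 \ge \beta_1 \ge \cdots \ge \beta_{t-1} = 1$.

\begin{lem} \label{step-lemma}
Let $1 \le j \le t-1$ and $\ell \in \{j-1, j\}$. Suppose there is a system of depth $j$ with maximum degree at most $d$ and profile $(n_1, \ldots, n_j)$, where $n = n_1 + \cdots + n_j \ge 1$. Set $n_{j+1} = 0$. Then there is a system of depth $\ell$ with maximum degree at most $\max\{d, k + \beta_\ell n\}$, whose profile (if $\ell \ge 1$) is
\begin{align*}
	(\beta_\ell n_2, \ldots, \beta_\ell n_\ell, \ \beta_\ell n_{\ell+1} + k).
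\end{align*}
\end{lem}

\begin{proof}
Choose a chain $\emptyset = B_0 \subset \cdots \subset B_\ell \subset [m]$ with $|B_i| = ik$, and let $A = [m] \setminus B_\ell$. We define a partitioned graph $H$ with colored vertices. It has blocks $W_1, \ldots, W_k$, each with one vertex of every color in $A$. For each of the $\beta_\ell$ subsets $C \subseteq A$ of size $k$, it also has a block $U_C$ with $n$ vertices of every color in $C$. Two vertices are adjacent when they have the same color and at least one of them lies in $W = W_1 \cup \cdots \cup W_k$.

Listing the vertices of $W$ first shows that $H$ is $k$-degenerate, and its maximum degree is at most $k + \beta_\ell n$. Moreover, $H$ has no IT. Indeed, independent vertices taken from $W_1, \ldots, W_k$ have $k$ distinct colors, and if $C$ is the set of these colors, then every vertex of $U_C$ is adjacent to one of them.

Let $C_0 \subset \cdots \subset C_j$ be the chain of the given system. For each $k$-subset $C$ of $A$, take a new copy $G_C$ of this system, and permute its colors so that $C_{i+1}$ becomes $C \cup B_i$ for $0 \le i \le j-1$. This is possible because $j - 1 \le \ell$ and $C$ is disjoint from $B_\ell$. Exactly $n$ blocks of $G_C$ miss some color, and each of them misses all of $C$. Dissolve $U_C$ into $G_C$ by giving each of these $n$ blocks one vertex of every color in $C$. We do this for all the sets $C$ in turn. By Lemma \ref{join-lemma}, the final graph has no IT.

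This graph is the disjoint union of $H$ and the graphs $G_C$. So it is $k$-degenerate, it has the stated maximum degree, and it satisfies (a). It satisfies (b) because all the blocks $U_C$ are gone, and the other blocks received only colors that they missed. Finally, the $k$ blocks $W_1, \ldots, W_k$ miss $B_\ell$, and each copy of a block that missed $C_{i+1}$ now misses $B_i$. This gives the stated depth and profile.
\end{proof}

\subsection{Reducing the depth slowly}

The fastest route to depth $0$ is to take $\ell = j-1$ at every step. For $k=1$ this multiplies the number of incomplete blocks by $2, 3, 4, \ldots$ in turn and leads to degrees of roughly $m!$. It is essentially the recursion of Bradshaw \cite{Br}. We do better by staying at each depth for a while. The blocks inherited from earlier stages are then completed, and they stop contributing to the degrees. Gebauer \cite{Ge} and Gebauer, Szab\'o, and Tardos \cite{GeSzTa} used long trees for a similar purpose in their constructions of unsatisfiable formulas.

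\begin{proof}[Proof of Theorem \ref{construction}]
Let $d$ be the degree bound in the statement. Substituting $a = t-j+1$ shows that $d = 4m\max_{1 \le j \le t-1} \beta_{j-1}^{\,j}$. For $j = t-1, t-2, \ldots, 0$, we construct a system of depth $j$ and maximum degree at most $d$ such that
\begin{align} \label{profile}
	n_i \le 2k\beta_j^{\,j-i} \quad \text{for } 1 \le i \le j,
\end{align}
and such that $n_j \ge 1$ if $j \ge 1$. The case $j = 0$ is the theorem.

For $j = t-1$, take $k$ disjoint copies of $K_{k+1}$, each in its own color, and form $k+1$ blocks that each contain one vertex from every copy. There is no IT by the pigeonhole principle, and the profile is $(0, \ldots, 0, k+1)$.

Now suppose that we have the required system of depth $j \ge 1$, and write $\beta = \beta_{j-1} \ge \beta_j$. Apply Lemma \ref{step-lemma} once to reduce the depth to $j-1$, and then apply it $j-1$ more times without changing the depth. By (\ref{profile}), the inequalities $n_i \le 3k\beta^{j-i}$ hold both before and after the first application. Each later application replaces $n_i$ by $\beta n_{i+1}$ for $i \le j-2$ and replaces $n_{j-1}$ by $k$, so these inequalities persist. Hence $1 \le n \le 3m\beta^{j-1}$ whenever the lemma is applied, and every new vertex has degree at most $k + 3m\beta^j \le d$. After the last application, the profile is $(k\beta^{j-2}, \ldots, k\beta, k)$. So (\ref{profile}) holds for $j-1$.

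When $k = 1$, every component that we have introduced is a star.
\end{proof}

\section{Independent transversals in degenerate graphs} \label{section-degenerate}

In this section we prove Theorem \ref{existence}, and then we compare it with Theorem \ref{construction}.

\subsection{Choosing a transversal greedily}

Let $G$ be a graph with blocks $V_1, \ldots, V_r$, in this order. A \textit{pattern} is a nonempty set of vertices that lie in distinct blocks. The \textit{scope} of a family of patterns is the set of indices $j$ such that $V_j$ meets some member of the family. For $0 \le s \le r$, an \textit{initial IT of length $s$} is an independent set $\{v_1, \ldots, v_s\}$ with $v_j \in V_j$ for every $j \le s$. The following criterion is a local lemma for sequential choices, in the spirit of Pegden's lefthanded local lemma \cite{Pe}. We postpone its proof to Section \ref{section-proof}.

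\begin{thm} \label{greedy}
Let $a$ and $L$ be positive integers, and let $(\mathcal{T}_e : e \in E)$ be finitely many families of patterns, with scopes $\sigma(e)$. Suppose that
\begin{itemize}
	\item[(a)] $|\sigma(e)| \le L$ for every $e \in E$;
	\item[(b)] $\sum_{e : j \in \sigma(e)} \sum_{T \in \mathcal{T}_e} a^{-|T|} \le \frac{1}{4L}$ for every $j \in [r]$; and
	\item[(c)] if $I$ is an initial IT of length $s < r$ that contains no member of any $\mathcal{T}_e$, then at least $a$ vertices of $V_{s+1}$ have no neighbor in $I$.
\end{itemize}
Then $G$ has an IT.
\end{thm}

A degeneracy order of $G$ need not be compatible with any order of the blocks. So a vertex may be threatened both by its few parents in the degeneracy order and by its many children. We use separate families of patterns for these two threats.

\begin{proof}[Proof of Theorem \ref{existence}]
Fix an order of $V(G)$ in which every vertex has at most $k$ earlier neighbors. Call these neighbors its \textit{parents}, and call its other neighbors its \textit{children}. Any $s$ blocks span at most $kms$ edges, so one of them sends at most $2km$ edges to the others. By repeatedly placing such a block last, we order the blocks as $V_1, \ldots, V_r$ so that each block sends at most $2km$ edges to the earlier blocks.

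For each $i$ we define two families of patterns inside $V_1 \cup \cdots \cup V_{i-1}$.
\begin{itemize}
	\item $\mathcal{A}_i$ consists of the patterns $\{u_1, \ldots, u_h\}$ of size $h$ for which there are distinct $x_1, \ldots, x_h \in V_i$ such that each $u_j$ is a parent of $x_j$.
	\item $\mathcal{B}_i$ consists of the patterns of size $b$ in which every vertex is a child of some vertex of $V_i$.
\end{itemize}
We check the conditions of Theorem \ref{greedy} for these $2r$ families, with $L = 2km$. Condition (a) holds by our choice of order.

For (b), first note that
\begin{align*}
	|\mathcal{A}_i|a^{-h} \le \binom{m}{h}\left(\frac{k}{a}\right)^h \le \frac{1}{16km^2d}
	\qquad \text{and} \qquad
	|\mathcal{B}_i|a^{-b} \le \binom{2km}{b}a^{-b} \le \left(\frac{2\mathrm{e}km}{ab}\right)^b \le 2^{-b} \le \frac{1}{16k^2m^2}.
\end{align*}
Fix $j$. If $j$ is in the scope of $\mathcal{A}_i$, then an edge joins $V_j$ to $V_i$, and this happens for at most $md$ values of $i$. If $j$ is in the scope of $\mathcal{B}_i$, then a vertex of $V_j$ has a parent in $V_i$, and this happens for at most $km$ values of $i$. So the sum in (b) is at most $\frac{1}{16km} + \frac{1}{16km} = \frac{1}{4L}$.

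For (c), let $I$ be an initial IT of length $s<r$ that contains none of our patterns. For each vertex of $V_{s+1}$ that has a neighbor in $I$, select one such neighbor. The selected neighbors are distinct because the local degree is at most one. Fewer than $h$ vertices select a parent, since $I$ contains no member of $\mathcal{A}_{s+1}$. Fewer than $b$ select a child, since $I$ contains no member of $\mathcal{B}_{s+1}$. This leaves at least $m - h - b = a$ vertices with no neighbor in $I$.
\end{proof}

\subsection{The threshold for cooperative colorings}

Let $D_k(m)$ be the least $d$ for which some family of $m$ graphs, each $k$-degenerate and of maximum degree at most $d$, has no cooperative coloring. This function is nondecreasing in $m$, and $m_k(d)$ is the least $m$ with $D_k(m) > d$. Let $\gamma_k = k/(k!)^{1/k}$, so that $\gamma_1 = 1$ and $1 \le \gamma_k < \mathrm{e}$ for all $k$.

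\begin{thm} \label{threshold}
Let $t = m/k$. As $t \to \infty$, uniformly in $k$, we have
\begin{align*}
	(1-o(1))\frac{t}{\mathrm{e}\log t} \le D_k(m)^{1/m} \le (\gamma_k+o(1))\frac{t}{\mathrm{e}\log t}.
\end{align*}
\end{thm}

\begin{proof}
For the lower bound, put
\begin{align*}
	a = \left\lceil \frac{m}{\log t} \right\rceil, \qquad b = \left\lceil 11k\log t + 2\log_2(4km) \right\rceil, \qquad h = m-a-b.
\end{align*}
Since $k \le m$ and $t \le m$, we have $\frac{b\log t}{m} = O\left(\frac{\log^2 t}{t} + \frac{\log^2 m}{m}\right) = o(1)$. Hence $\frac{h}{m} = 1 - \frac{1+o(1)}{\log t}$, and so $16km^2\binom{m}{h} = \mathrm{e}^{o(m)}$. The first two hypotheses of Theorem \ref{existence} hold, so the third must fail for $d = D_k(m)$. Therefore
\begin{align*}
	\frac{\log D_k(m)}{m} \ge \left(1 - \frac{1+o(1)}{\log t}\right)(\log t - \log\log t) - o(1) = \log t - \log\log t - 1 - o(1).
\end{align*}

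For the upper bound, let $s = \lceil t \rceil$. We use Theorem \ref{construction} together with $D_k(m) \le D_k(ks)$ and $\binom{ak}{k} \le (\gamma_k a)^k$ to get
\begin{align} \label{upper}
	\log D_k(m) \le \log(4ks) + ks\log\gamma_k + k\log s + k\max_{2 \le a \le s}\,(s-a)\log a.
\end{align}
If $a \le s/\log^2 s$, then $(s-a)\log a \le s(\log s - 2\log\log s)$. Otherwise $\log a \ge (1-\delta)\log s$, where $\delta = 2\log\log s/\log s$. Writing $a = xs/\log s$, we then have
\begin{align*}
	\frac{(s-a)\log a}{s} \le \log s - \log\log s + \log x - (1-\delta)x \le \log s - \log\log s - 1 - \log(1-\delta).
\end{align*}
So the maximum in (\ref{upper}) is at most $s(\log s - \log\log s - 1 + o(1))$. Dividing (\ref{upper}) by $m$ and using $ks/m = 1 + O(1/t)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forests}]
Let $m = m_1(d)$, which tends to infinity with $d$. Since $D_1(m-1) \le d < D_1(m)$, Theorem \ref{threshold} gives
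\begin{align} \label{inverse}
	\log d = m(\log m - \log\log m - 1 + o(1)).
\end{align}
Taking logarithms, we find that $\log\log d = \log m + \log\log m + o(1)$. Hence $\log\log m = \log\log\log d + o(1)$ and $\log m = \log\log d - \log\log\log d + o(1)$. Substituting these into (\ref{inverse}) gives the formula. For fixed $k \ge 2$, equation (\ref{inverse}) holds for $m = m_k(d)$ with $O(1)$ in place of $-1+o(1)$, and the same calculation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
By Theorem \ref{threshold}, there is an absolute integer constant $t_0 \ge 2$ such that
\begin{align*}
	\frac{m}{2}\log\frac{m}{k} \le \log D_k(m) \le m\log\frac{m}{k} \qquad \text{whenever } m \ge t_0k.
\end{align*}
Let $m = m_k(d)$, $t = m/k$, and $x = (\log d)/k$. We must show that $t = \Theta(1 + x/\log(2+x))$. We have $t > 1$, because $k$ copies of $K_{k+1}$ on one vertex set have no cooperative coloring. If $t \le 2t_0$, then $d < D_k(2t_0k)$, so $x = O(1)$ and both sides are $\Theta(1)$. If $t > 2t_0$, then $D_k(m-1) \le d < D_k(m)$ gives $x = \Theta(t\log t)$, and hence $t = \Theta(x/\log(2+x))$.
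\end{proof}

For forests, Theorem \ref{threshold} says that $D_1(m) = \left((1+o(1))\frac{m}{\mathrm{e}\log m}\right)^m$, and star forests attain this value. For $k \ge 2$ our two bounds on $D_k(m)^{1/m}$ differ by the factor $\gamma_k$, which we have not been able to remove.

\begin{prob}
For fixed $k \ge 2$, does $D_k(m)^{1/m}\log m/m$ converge as $m \to \infty$, and if so, to what limit?
\end{prob}

Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ} also considered families of bipartite graphs. These can have degeneracy as large as $d$, and our results do not improve the bounds in that case.

\section{Further applications} \label{section-further}

Let $H$ be a simple graph. Suppose that each edge $uv$ forbids one pair of colors from $[m]$, that is, one color for $u$ in combination with one color for $v$. The \textit{single-conflict chromatic number} $\chi_{\mathrm{sc}}(H)$ is the least $m$ such that, however the pairs are specified, some coloring $V(H) \to [m]$ avoids them all. Such colorings are the IT's of a graph $G$ that has one block of size $m$ for each vertex of $H$ and one edge for each edge of $H$.

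Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DvEsKaOz} proved that the largest value of $\chi_{\mathrm{sc}}$ among simple graphs of Euler genus $g$ lies between $\Omega(g^{1/4})$ and $O(g^{1/4}\log g)$. Bradshaw and Masa\v{r}\'ik \cite{BrMa} bounded $\chi_{\mathrm{sc}}$ for $k$-degenerate graphs by $\sqrt{k}$ times a logarithmic factor. Theorem \ref{greedy} turns this factor into an additive term.

\begin{thm} \label{single-conflict}
Let $k, d \ge 1$. If $H$ is a simple $k$-degenerate graph with maximum degree at most $d$, then
\begin{align*}
	\chi_{\mathrm{sc}}(H) \le 2\left\lceil \max\left\{\sqrt{6k}, \ \log_2(4kd)\right\} \right\rceil.
\end{align*}
\end{thm}

\begin{proof}
Write the bound as $2a$, and form $G$ with $m = 2a$. List the blocks $V_1, \ldots, V_r$ in a degeneracy order of $H$. At most $k$ vertices in earlier blocks have a neighbor in $V_i$. As $H$ is simple, they lie in distinct blocks, and each has exactly one neighbor in $V_i$. Let $\mathcal{T}_i$ consist of all sets of $a$ of these vertices. Then conditions (a) and (c) of Theorem \ref{greedy} hold with $L = k$. Each index lies in at most $d$ scopes, so the sum in (b) is at most
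\begin{align*}
	d\binom{k}{a}a^{-a} \le d\left(\frac{\mathrm{e}k}{a^2}\right)^a \le d\,2^{-a} \le \frac{1}{4k}.
\end{align*}
Thus $G$ has an IT.
\end{proof}

For graphs on surfaces the additive term is negligible, so the lower bound in \cite{DvEsKaOz} has the correct order.

\begin{cor} \label{surfaces}
Every simple graph that embeds in a surface of Euler genus $g \ge 1$ has single-conflict chromatic number $O(g^{1/4})$.
\end{cor}

\begin{proof}
Let $m \ge 7$, and suppose that $H$ is such a graph with $\chi_{\mathrm{sc}}(H) > m$ and with as few vertices as possible, say $n$. Each colored neighbor forbids at most one color at a vertex, so $H$ has minimum degree at least $m$. Euler's formula gives $7n \le 2|E(H)| \le 6n + 6g$. Hence $n \le 6g$ and $|E(H)| \le 21g$. So $H$ has maximum degree at most $6g$ and degeneracy at most $\sqrt{42g}$, and Theorem \ref{single-conflict} gives $m = O(g^{1/4})$.
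\end{proof}

\section{Proof of Theorem \ref{greedy}} \label{section-proof}

We work with the polynomial introduced by Shearer \cite{Sh}. Claim \ref{claim-light} below is a standard form of the local lemma. The linearity behind Claim \ref{claim-join} was used by Harvey, Srivastava, and Vondr\'ak \cite{HaSrVo} to round variables one at a time in a deterministic version of the local lemma. We include both proofs in full.

We may discard the empty families, so that every scope is nonempty. For $j \in [r]$ let $K_j = \{e \in E : j \in \sigma(e)\}$, and for $e \in E$ let $N(e) = \bigcup_{j \in \sigma(e)} K_j$. A \textit{weighting} is a vector $p \in [0,\infty)^E$. For $S \subseteq E$, define
\begin{align*}
	Q_S(p) = \sum_{J} (-1)^{|J|} \prod_{e \in J} p_e,
\end{align*}
where $J$ ranges over the subsets of $S$ whose elements have pairwise disjoint scopes. In particular $Q_\emptyset = 1$. Such a set $J$ has at most one element in any $K_j$. Hence, for every $K \subseteq S \cap K_j$,
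\begin{align} \label{recursion}
	Q_S(p) = Q_{S \setminus K}(p) - \sum_{e \in K} p_e\, Q_{S \setminus N(e)}(p).
\end{align}
We call $p$ an \textit{obstruction} if $Q_S(p) \le 0$ for some $S \subseteq E$. Since $Q_{\{e\}}(p) = 1 - p_e$, every weighting with an entry at least $1$ is an obstruction.

\begin{claim} \label{claim-light}
If $\sum_{e \in K_j} p_e \le \frac{1}{4L}$ for every $j$, then $p$ is not an obstruction.
\end{claim}

\begin{proof}
We show by induction on $|S|$ that $Q_S(p) > 0$, and that $Q_S(p) \ge \left(1 - \frac{1}{2L}\right)Q_{S \setminus K_j}(p)$ for every $j$. This is clear for $S = \emptyset$. Otherwise it is enough to prove the second inequality for those $j$ with $S \cap K_j \neq \emptyset$, as the rest then follows. Let $S' = S \setminus K_j$. For $e \in S \cap K_j$, the set $S \setminus N(e)$ is obtained from $S'$ by removing at most $L$ sets of the form $K_i$, by condition (a). The induction hypothesis therefore gives
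\begin{align*}
	Q_{S \setminus N(e)}(p) \le \left(1 - \tfrac{1}{2L}\right)^{-L} Q_{S'}(p) \le 2Q_{S'}(p).
\end{align*}
Now (\ref{recursion}) with $K = S \cap K_j$ shows that $Q_S(p) \ge \left(1 - \frac{1}{2L}\right)Q_{S'}(p)$.
\end{proof}

In the proof of Lemma \ref{step-lemma}, we combined several systems with no IT, one for each way of choosing from the new blocks, into a single such system. The next claim does the same for weightings.

\begin{claim} \label{claim-join}
Let $p$ be a weighting and let $j \in [r]$. Suppose that $p^1, \ldots, p^n$ are obstructions that agree with $p$ outside $K_j$, and that $\frac{1}{n}(p^1 + \cdots + p^n) \le p$ in every coordinate. Then $p$ is an obstruction.
\end{claim}

\begin{proof}
Suppose not. We have $K_j \subseteq N(e)$ for all $e \in K_j$. So if $q$ agrees with $p$ outside $K_j$, then (\ref{recursion}) gives
\begin{align*}
	Q_E(q) = Q_{E \setminus K_j}(p) - \sum_{e \in K_j} q_e\, Q_{E \setminus N(e)}(p).
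\end{align*}
This is an affine function of $q$ that decreases in each $q_e$. By averaging, $Q_E(p^i) \ge Q_E(p) > 0$ for some $i$, and thus $Q_E$ is positive on the whole segment from $p$ to $p^i$.

Let $q$ be the first obstruction on this segment, starting from $p$. By continuity, $Q_S(q) \ge 0$ for all $S$, with equality for some $S_0$. Applying (\ref{recursion}) with $K = \{e\}$ shows that $Q_S(q) \le Q_{S \setminus \{e\}}(q)$ whenever $e \in S$. Therefore $Q_E(q) \le Q_{S_0}(q) = 0$, a contradiction.
\end{proof}

Now let $I$ be an initial IT of length $s$. For a vertex $u$ of $G$, put
\begin{align*}
	\omega_I(u) =
	\begin{cases}
		1 & \text{if } u \in I, \\
		0 & \text{if } u \in (V_1 \cup \cdots \cup V_s) \setminus I, \\
		1/a & \text{if } u \in V_{s+1} \cup \cdots \cup V_r.
	\end{cases}
\end{align*}
We associate with $I$ the weighting $p^I$ given by $p^I_e = \sum_{T \in \mathcal{T}_e} \prod_{u \in T} \omega_I(u)$.

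\begin{claim} \label{claim-all}
If $G$ has no IT, then $p^I$ is an obstruction for every initial IT $I$.
\end{claim}

\begin{proof}
We use downward induction on the length $s$ of $I$. There is nothing to prove when $s = r$, so let $s < r$. If $I$ contains a member of some $\mathcal{T}_e$, then $p^I_e \ge 1$ and we are done. Otherwise, by condition (c), the set $F$ of vertices of $V_{s+1}$ with no neighbor in $I$ has size at least $a$. By induction, $p^{I \cup \{x\}}$ is an obstruction for every $x \in F$.

Passing from $I$ to $I \cup \{x\}$ changes $\omega$ only on $V_{s+1}$. So these obstructions agree with $p^I$ outside $K_{s+1}$. For $u \in V_{s+1}$, the average of $\omega_{I \cup \{x\}}(u)$ over $x \in F$ is at most $1/|F| \le 1/a = \omega_I(u)$. A pattern has at most one vertex in $V_{s+1}$, so the average of the weightings $p^{I \cup \{x\}}$ is at most $p^I$. By Claim \ref{claim-join}, $p^I$ is an obstruction.
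\end{proof}

\begin{proof}[Proof of Theorem \ref{greedy}]
We have $p^\emptyset_e = \sum_{T \in \mathcal{T}_e} a^{-|T|}$. By condition (b) and Claim \ref{claim-light}, $p^\emptyset$ is not an obstruction. By Claim \ref{claim-all}, $G$ has an IT.
\end{proof}

\end{document}
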